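# The approximation threshold for Tucker, tensor-train and tree tensor network decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a tree tensor network with $m$ bonds and prescribed ranks, truncated SVDs give squared error at most $m$ times the optimum. Whether any polynomial-time algorithm does better has been open, even for Tucker and tensor-train decompositions. We prove that, under the Small-Set Expansion Hypothesis, the factor $m$ is optimal for every tree. Assuming only $\mathrm P\ne\mathrm{NP}$, we rule out an approximation scheme whenever $m\ge2$, a factor $d^{c}$ for order-$d$ Tucker approximation, and a factor $(1-\varepsilon)\ln d$ for tensor-train rounding. The main proof turns blocks resembling those in the blockwise error expansion of Luo, Raskutti, Yuan and Zhang into a lower bound valid for all approximants.

## 1. Problem and results

All tensors are real, and $\|\cdot\|$ is the Frobenius norm.

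A *format* is a tree $T$ with $d\ge3$ leaves and all internal degrees equal to three, together with a set of $m\ge1$ marked edges. The leaves are the modes of an order-$d$ tensor. Each edge $e$ splits the modes in two and so defines a matrix unfolding $B^{(e)}$ of a tensor $B$. Given a rational tensor $A$ and ranks $r_e$, let

$$
\mathrm{opt}=\min\{\|A-B\|^2:\ \operatorname{rank}B^{(e)}\le r_e\text{ for every marked }e\}.
$$

Every tree tensor network has this description. Attach its modes as leaves, split nodes of large degree using unmarked edges, and remove redundant bonds. Then $m$ is the number of bonds that remain.

To *approximate within $\alpha$* is to output a number in $[\mathrm{opt},\alpha\cdot\mathrm{opt}]$. Hardness of this task implies hardness of finding a feasible $B$ with such an error.

### Previous results

The best known polynomial-time factor is $m$.

| Format | Algorithm | Factor $m$ |
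|---|---|---|
| Tucker | HOSVD [4] | $d$ |
| Tensor train (TT) | TT-SVD [14] | $d-1$ |
| Hierarchical Tucker | hierarchical SVD [9] | $2d-3$ |

Exact optimization is NP-hard, already for rank one [11]. Under the Exponential Time Hypothesis, a $(1+\varepsilon)$-approximation needs time exponential in a power of $1/\varepsilon$ [18]. Neither result excludes a polynomial-time algorithm for any fixed factor above one, and I know of no earlier result that does. If the ranks may be exceeded, the factor $1+\varepsilon$ is achievable for TT [13], even with ranks $O(r/\varepsilon)$ independent of $d$ [3].

Fahrbach and Ghadiri [6] showed that three specific algorithms (HOSVD, sequentially truncated HOSVD and HOOI) have worst-case factor $d$. They asked for either a better polynomial-time algorithm or a proof, under standard complexity assumptions, that none exists. Problem 6.1 of the Simons workshop collection [1] asks for an improvement for general trees.

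### New results

A regular weighted graph is a symmetric stochastic matrix $W\in\mathbb Q^{n\times n}$.

**Small-Set Expansion Hypothesis (SSEH)** [15, 16]. For every $\eta>0$ there is $\delta\in(0,1)$ such that, with $s=\delta n$, it is NP-hard to distinguish:

- **Yes:** some set $S$ of size $s$ has $\mathbf 1_S^\top W\mathbf 1_S\ge(1-\eta)s$.
- **No:** every set $S$ of size $s$ has $\mathbf 1_S^\top W\mathbf 1_S\le\eta s$.

**Theorem 1.** Assume SSEH. For every fixed format with $m\ge2$ and every $\varepsilon\in(0,1)$, it is NP-hard to approximate $\mathrm{opt}$ within $m-\varepsilon$. This holds for explicitly listed $0/1$ tensors with all dimensions equal and all ranks equal.

In the unsquared norm, the constants $\sqrt d$, $\sqrt{d-1}$ and $\sqrt{2d-3}$ are therefore the exact polynomial-time thresholds for every $d\ge3$, assuming SSEH and $\mathrm P\neq\mathrm{NP}$.

SSEH is unproved. The next theorem gives weaker factors without it.

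**Theorem 2.** Each of the following is NP-hard.

- **(a)** Approximating within $1+\varepsilon_0$, in any fixed format with $m\ge2$. Here $\varepsilon_0>0$ is an absolute constant.
- **(b)** Approximating within $d^{c}$, in the Tucker or hierarchical Tucker format, for each sufficiently large fixed $d$. Here $c>0$ is an absolute constant.
- **(c)** Approximating within $(1-\varepsilon)\ln d$ in the TT format, for any fixed $\varepsilon>0$, when $d$ is part of the input and $A$ is given as a tensor train.

## 2. A blockwise view

Luo, Raskutti, Yuan and Zhang [12] analyze HOOI by inserting $I=P_j+Q_j$ in every mode, where $P_j$ projects onto a mode subspace. They then sort the resulting blocks by the number of factors $Q_j$.

Apply this expansion to an arbitrary Tucker approximation. The blocks

$$A_S=\prod_{j\in S}Q_j\prod_{j\notin S}P_j\,A$$

are mutually orthogonal, so

$$
\Big\|A-\prod_jP_j\,A\Big\|^2=\sum_{S\ne\emptyset}\|A_S\|^2,
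\qquad
\sum_j\|Q_jA\|^2=\sum_S|S|\,\|A_S\|^2 .
$$

HOSVD minimizes the second sum. An algorithm can get below that minimum only by finding discarded parts $Q_jA$ that overlap. We build a tensor in which large overlaps exist exactly when a graph has a small non-expanding set.

For coordinate subspaces, this resembles the covering problems of Gandhi and Kortsarz [8]. Hardt and Moitra [10] used SSEH for a different subspace problem. The work here is to control *arbitrary* subspaces, on trees whose projectors need not commute.

For completeness, here is the known upper bound. Root $T$ at an internal node. For each marked $e$, let $P_e$ project onto the top $r_e$ singular vectors of $A^{(e)}$ on the side away from the root. Apply these projectors to $A$ in order from the root outward. Every projector applied after $P_e$ acts within one side of $e$, so the result is feasible. For any $X$,

$$\|A-P_eX\|^2\le\|A-P_eA\|^2+\|A-X\|^2,$$

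and $\|A-P_eA\|^2\le\mathrm{opt}$ by Eckart–Young. The total error is thus at most $m\cdot\mathrm{opt}$.

## 3. Proof of Theorem 1

### 3.1 The graph

Fix a small $\eta>0$ and an SSEH instance $(W,s)$. We may assume $s\ge2$.

We may also assume that $DW$ is an integer matrix for some integer $D=O(n/\eta)$. Indeed, start from the hypothesis with parameter $\eta/2$ and put $D=\lceil2n/\eta\rceil$. Round the off-diagonal entries down to multiples of $1/D$ and move the excess to the diagonal. This increases each $\mathbf 1_S^\top W\mathbf 1_S$ by an amount between $0$ and $\eta s/2$.

**Lemma 3.** In the No case, let $h,h'\in[0,1]^n$ each have coordinate sum $s$. Then $h^\top W^jh'\le6\eta s$ for every $j\ge1$.

*Proof.* The polytope of such vectors is preserved by $W$, so it suffices to treat $j=1$. By bilinearity we may take $h,h'$ to be vertices of the polytope, that is, indicators of $s$-sets $S,S'$.

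Let $U=S\cup S'$. A random $s$-subset of $U$ contains any given one or two elements of $U$ with probability at least $\frac{s(s-1)}{2s(2s-1)}\ge\frac16$. Averaging the No condition over this subset gives $\mathbf 1_S^\top W\mathbf 1_{S'}\le\mathbf 1_U^\top W\mathbf 1_U\le6\eta s$. ∎

### 3.2 A system of triples

Give each vertex $y$ a list of $D$ neighbors, in which $x$ occurs $DW(y,x)$ times. Let $\Omega=[n]\times[D]^3$. For $\omega=(y,i_0,i_1,i_2)\in\Omega$, let $x_j(\omega)$ be the $i_j$-th neighbor of $y$. With $\Delta=D^3$ and $i\ne j$,

$$
\#\{\omega:x_i(\omega)=x\}=\Delta,\qquad
\#\{\omega:x_i(\omega)=x,\ x_j(\omega)=x'\}=\Delta\,W^2(x,x').
\tag{1}
$$

Choose an odd prime $p>|\Omega|$, polynomially bounded in $n$, with

$$
\frac{2\Delta}{p-1}\le\eta,\qquad\frac1{\sqrt p-1}\le\eta .
$$

Identify the elements of $\Omega$ with distinct nonzero elements of $\mathbb F_p$. Put

$$v(\omega,a)=(a,\omega a^2)\in\mathbb F_p^2\qquad(a\in\mathbb F_p^\times).$$

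The map $v$ is injective.

The set of *labels* is $\Lambda=[n]\times\mathbb F_p^2$. Let $\mathcal C\subset\Lambda^3$ consist of the triples $(c_0,c_1,c_2)$ with

$$
c_j=\big(x_j(\omega),\ \gamma+j\,v(\omega,a)\big),
\qquad\omega\in\Omega,\ a\in\mathbb F_p^\times,\ \gamma\in\mathbb F_p^2 .
$$

Two properties follow at once.

- **(C1)** Any two entries of a triple, with their positions, determine the triple. Indeed, they determine $v(\omega,a)$.
- **(C2)** Each label occurs in each position in exactly $\rho=\Delta(p-1)$ triples.

Let $(i,j,l)$ be any ordering of the three positions. For $\zeta\in\Lambda$, define a $\Lambda\times\Lambda$ matrix $M_\zeta$ as follows. Its entry $(\xi,\upsilon)$ is $\rho^{-1/2}$ if some triple has $(c_i,c_j,c_l)=(\xi,\upsilon,\zeta)$, and is $0$ otherwise. As usual for matrix product states, define the *transfer map*

$$
\Phi(Y)=\sum_\zeta M_\zeta YM_\zeta^\top .
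$$

Let $\mathcal D$ be the space of diagonal matrices whose entry at $(x,g)$ is a function $h(x)$ of the vertex alone.

**Lemma 4.** Each transfer map preserves $\mathcal D$ and $\mathcal D^\perp$. On $\mathcal D$ it acts as $h\mapsto W^2h$. For $Y\in\mathcal D^\perp$ it satisfies $\|\Phi(Y)\|\le\eta\|Y\|$.

*Proof.* We have

$$
\Phi(Y)(\xi,\xi')=\frac1\rho\sum_{\substack{c,c'\in\mathcal C:\ c_l=c'_l\\ c_i=\xi,\ c'_i=\xi'}}Y(c_j,c'_j).
\tag{2}
$$

When $c_l=c'_l$, (C1) shows that the conditions $c_i=c'_i$, $c=c'$ and $c_j=c'_j$ are equivalent. So $\Phi$ preserves both the diagonal and the off-diagonal matrices.

*Off-diagonal matrices.* Fix distinct labels $\xi=(x,g)$ and $\xi'=(x',g')$. A term of (2) is determined by its parameters $(\omega,a,\omega',a')$. By (1) there are $\Delta^2$ choices of $(\omega,\omega')$.

Write $(\alpha,\beta)=(g'-g)/(l-i)$. The condition $c_l=c'_l$ forces

$$
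a'=a-\alpha,\qquad\omega a^2-\omega'(a-\alpha)^2=\beta .
$$

If $\omega\ne\omega'$, this is a quadratic equation with at most two solutions $a$. If $\omega=\omega'$, then $x=x'$, so $(\alpha,\beta)\ne0$. The equation becomes $2\omega\alpha a-\omega\alpha^2=\beta$, which has at most one solution.

The nonnegative matrix representing $\Phi$ on off-diagonal entries therefore has row sums at most $2\Delta^2/\rho\le\eta$. Exchanging $i$ and $j$ gives the same bound for its column sums. Hence its operator norm is at most $\eta$.

*Diagonal matrices.* View these as functions on $\Lambda$, and decompose them orthogonally by the characters $\chi$ of $\mathbb F_p^2$. The function $h(x)\chi(g)$ is mapped to

$$
\chi(g)\cdot\frac1\Delta\sum_{\omega:\,x_i(\omega)=x}h(x_j(\omega))\ \mathbb E_{a\ne0}\,\chi\big((j-i)v(\omega,a)\big).
$$

For the trivial character, this is $W^2h$ by (1).

For any other character, the phase is a nonconstant polynomial in $a$ of degree at most two. By the Gauss sum bound, the expectation has modulus at most $(\sqrt p+1)/(p-1)\le\eta$. The map on $h$ is then dominated entrywise in modulus by $\eta W^2$, so its operator norm is at most $\eta$. ∎

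### 3.3 The tensor

At each of the $d-2$ internal nodes of $T$, number the incident edges $0,1,2$. A labeling of all edges of $T$ by $\Lambda$ is *valid* if the triple at every internal node lies in $\mathcal C$.

By (C2) there are $|\Lambda|\rho^{d-2}$ valid labelings. By (C1), applied from the leaves inward, each is determined by its labels on the $d$ leaf edges.

The reduction outputs the $0/1$ tensor on $\Lambda^d$ that indicates the leaf labels of valid labelings. All ranks are

$$
r=|\Lambda|-q,\qquad q=sp^2 .
$$

For fixed $d$ this takes polynomial time. For the analysis, let $A$ be this tensor multiplied by $\rho^{-(d-2)/2}$, so that $\|A\|^2=|\Lambda|$.

For each edge and each of its two sides, define vectors $(u_\xi)_{\xi\in\Lambda}$ on the modes of that side. If the side is a single leaf, take the standard basis. Otherwise, the side begins at an internal node with two further branches. If their vectors are $u^1$ and $u^2$, put

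$$
u_\xi=\rho^{-1/2}\sum_{(\upsilon,\zeta)}u^1_\upsilon\otimes u^2_\zeta,
\tag{3}
$$

summing over the pairs that complete $\xi$ to a triple at that node. By induction, (C1) and (C2) show that each family is orthonormal.

Let $u,u'$ be the families on the two sides of an edge $e$. For a symmetric matrix $X$, define

$$
A_e[X]=\sum_{\xi,\xi'}X(\xi,\xi')\,u_\xi\otimes u'_{\xi'} .
$$

Then $A_e[I]=A$ for every $e$, and $\langle A_e[X],A_e[Y]\rangle=\langle X,Y\rangle$.

**Lemma 5.** Let $e\ne f$ be edges with $k\ge1$ internal nodes on the path between them. There are transfer maps $\Phi_1,\dots,\Phi_k$ such that, for all symmetric $X,Y$,

$$
\langle A_e[X],A_f[Y]\rangle=\langle X,\Phi_1\cdots\Phi_k(Y)\rangle .
$$

*Proof.* The leaves split into the far side of $e$, the $k$ branches leaving the path, and the far side of $f$. Tensor products of the corresponding vectors form an orthonormal family indexed by $(\xi,\zeta_1,\dots,\zeta_k,\upsilon)$.

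At the $t$-th node, order the three positions as: toward $e$, toward $f$, side branch. Let $M^t_\zeta$ be the resulting matrices, and put $M_{\boldsymbol\zeta}=M^1_{\zeta_1}\cdots M^k_{\zeta_k}$.

By (3), the coefficients of $A_e[X]$ in this family are $(XM_{\boldsymbol\zeta})(\xi,\upsilon)$. Those of $A_f[Y]$ are $(M_{\boldsymbol\zeta}Y)(\xi,\upsilon)$. The inner product is therefore $\sum_{\boldsymbol\zeta}\operatorname{tr}(XM_{\boldsymbol\zeta}YM_{\boldsymbol\zeta}^\top)$, as claimed. ∎

### 3.4 The Yes case

Let $S$ be the promised set, and call the $q$ labels in $S\times\mathbb F_p^2$ *bad*. Obtain $B$ from $A$ by deleting every valid labeling that uses a bad label. Each unfolding $B^{(e)}$ is a sum of matrices of rank at most one, indexed by the labels that are not bad. So $B$ is feasible.

Choose a valid labeling uniformly. The triple at each node is uniform in $\mathcal C$, because every triple has $\rho^{d-3}$ extensions. A fixed edge $e_0$ is bad with probability $s/n$.

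Cauchy–Schwarz gives $\|W\mathbf 1_S\|^2\ge(1-\eta)^2s$. By (1), for two adjacent edges, the probability that the second is bad and the first is not equals

$$
\frac{s-\|W\mathbf 1_S\|^2}{n}\le\frac{2\eta s}{n}.
$$

If some edge is bad, then either $e_0$ is bad, or one of the other $2d-4$ edges is bad while its predecessor on the path from $e_0$ is not. A union bound gives

$$
\mathrm{opt}\le\|A-B\|^2=|\Lambda|\Pr[\text{some edge is bad}]\le(1+4d\eta)\,q .
\tag{4}
$$

### 3.5 The No case

Let $B$ be any feasible tensor. For each marked $e$, the matrix

$$N_e(\xi,\xi')=\langle B,u_\xi\otimes u'_{\xi'}\rangle$$

has rank at most $r$. Choose an orthogonal projector $Q_e$ of rank $q$ with $N_eQ_e=0$.

Put $Z_e=A_e[Q_e]$. This is a block of $A$ that $B$ misses at the edge $e$:

$$
\langle B,Z_e\rangle=0,\qquad\langle A,Z_e\rangle=\|Z_e\|^2=q .
\tag{5}
$$

The component of $Q_e$ in $\mathcal D$ corresponds to

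$$h_e(x)=p^{-2}\sum_gQ_e\big((x,g),(x,g)\big).$$

This vector lies in $[0,1]^n$ and has sum $s$. For marked $e\ne f$, Lemmas 3, 4 and 5 give

$$
\langle Z_e,Z_f\rangle\le p^2\,h_e^\top W^{2k}h_f+\eta\|Q_e\|\|Q_f\|\le7\eta q .
\tag{6}
$$

Let $Z$ be the sum of the $Z_e$ over the marked edges. By (5), $\langle A-B,Z\rangle=mq$. By (5) and (6), $\|Z\|^2\le mq(1+7m\eta)$. Cauchy–Schwarz yields

$$
\|A-B\|^2\ge\frac{mq}{1+7m\eta}.
\tag{7}
$$

The ratio of (7) to (4) tends to $m$ as $\eta\to0$. Choosing $\eta$ so that it exceeds $m-\varepsilon$ proves Theorem 1. ∎

Padding $A$ with zeros does not change $\mathrm{opt}$. So the theorem also holds when the ranks are at most any fixed positive power of the dimension.

## 4. Proof of Theorem 2

Notation is local to each subsection. Parts (a) and (b) specify the tensor through a Gram matrix.

**Lemma 6.** Let $H=\mathbb R^N$, and let $\Gamma$ be a rational positive semidefinite matrix on $H^{\otimes k}$. One can compute in polynomial time a rational tensor of order $k+1$ with the following property. With rank $r$ on its first $k$ modes and no other constraint,

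$$
\mathrm{opt}=\min_{P_1,\dots,P_k}\big[\operatorname{tr}\Gamma-\operatorname{tr}\big(\Gamma\,(P_1\otimes\dots\otimes P_k)\big)\big],
$$

where the $P_j$ are orthogonal projectors of rank $r$.

*Proof.* Symmetric Gaussian elimination writes $\Gamma=\sum_ic_iv_iv_i^\top$ with rational $v_i$ and rational $c_i>0$. If $c_i=a/b=ab/b^2$, the binary expansion of $ab$ writes $c_i$ as a sum of $O(1+\log ab)$ rational squares. Thus $\Gamma=MM^\top$ with $M$ rational and of polynomial size.

Regard $M$ as a tensor whose last mode is the column index. For fixed subspaces in the first $k$ modes, the best approximant is the orthogonal projection. Its error is the displayed expression. ∎

### 4.1 Part (a)

It suffices to prove hardness for $k=2$ in Lemma 6. Indeed, take two marked edges of the format. Place the constrained modes on their two far sides, and the third mode on a branch between them. Give all other modes dimension one and make all other rank constraints vacuous.

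Berman and Karpinski [2] give constants $a_0<a_1$ with the following property. For a 3-regular graph, it is NP-hard to distinguish $\mu\ge a_1$ from $\mu\le a_0$, where $\mu$ is the largest fraction of edges in a cut.

Let the graph have $n$ vertices. Put $H=\bigoplus_v\mathbb R^2$ and $r=n$. Let $I_v,X_v,Z_v$ be the matrices

$$
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&-1\end{pmatrix}
$$

supported on block $v$, and let $Z=\sum_vZ_v$. With $h=3/5$ and a small rational constant $\tau>0$, set

$$
\Gamma=\sum_v(I_v\otimes I_v+X_v\otimes X_v)+\frac hn\big[(I+Z)\otimes I+I\otimes(I+Z)\big]+\frac\tau3\sum_{(u,v)}(I_u\otimes I_v-X_u\otimes X_v).
$$

The last sum is over the $3n$ ordered adjacent pairs. Every summand is positive semidefinite.

For a projector $P$ of rank $n$, put $s_v=\operatorname{tr}(PI_v)-1$, $x_v=\operatorname{tr}(PX_v)$ and $z_v=\operatorname{tr}(PZ_v)$. Then $\sum_vs_v=0$. Each diagonal block of $P$ has eigenvalues in $[0,1]$, so

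$$|s_v|+\sqrt{x_v^2+z_v^2}\le1. \tag{8}$$

Use primes for the second projector. Expanding the traces, the error is $3n(1+2h+\tau)-F$, where

$$
F=\sum_vg_v+\frac\tau3\sum_{(u,v)}(s_us'_v-x_ux'_v),\qquad g=ss'+xx'+h(z+z').
$$

We have $2g\le(s^2+x^2+2hz)+(s'^2+x'^2+2hz')$. On the region (8),

$$s^2+x^2+2hz=(s^2+x^2+z^2)+h^2-(z-h)^2\le\tfrac{34}{25}.$$

So $g\le34/25$, with equality exactly at the two points

$$s=s'=0,\qquad z=z'=\tfrac35,\qquad x=x'=\pm\tfrac45 .$$

Any choice of one of these points for each $v$ is realized by block-diagonal projectors of rank $n$. The best such choice has value

$$F_0=n\big[\tfrac{34}{25}+\tfrac{16}{25}\tau(2\mu-1)\big].$$

Let $\zeta=(a_1-a_0)/3$. By compactness, we can fix $\tau$ so that $g\le34/25-4\tau$ at all points at $\ell_\infty$-distance at least $\zeta$ from both maximizers. Call a vertex *far* if its point is of this kind.

Round every vertex to a nearest maximizer. Each term $s_us'_v-x_ux'_v$ lies in $[-1,1]$. A far vertex gains at least $4\tau$ in $g_v$, and its six ordered pairs lose at most $4\tau$ in total. Every other pair loses at most $\frac\tau3(\zeta^2+2\zeta)\le\tau\zeta$. Hence

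$$F_0\le\max F\le F_0+3\zeta\tau n .$$

The optima in the two cases are therefore separated by at least $\frac7{25}\tau(a_1-a_0)n$. Since $\mathrm{opt}=O(n)$, this is a constant multiplicative gap. ∎

### 4.2 Part (b)

We use the following form of Label Cover. There is $\beta\in(0,1]$ such that the problem below is NP-hard for every fixed $R=15^t$, $t\ge1$.

The input is an $R$-regular bipartite graph $(V,E)$ with label set $[R]$. Each edge has a list of exactly $R$ allowed label pairs, with repetitions permitted. One must distinguish:

- **Yes:** some labeling satisfies every edge.
- **No:** every labeling satisfies at most an $R^{-\beta}$ fraction of the edges.

This follows from the $t$-fold parallel repetition [17] of Feige's 3SAT-5 game [7]. That game has degrees $3^t$ and $5^t$, and $7^t$ allowed pairs per edge. Replacing each vertex by as many copies as its degree makes the graph $15^t$-regular and preserves the value.

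**Construction.** Put $k=d-1$, and take the largest $R=15^t$ with $2R^5\le k$. Let

$$H=\mathbb Re_*\oplus\bigoplus_{g\in E}\mathbb R^R,\qquad r=\dim H-|E|,\qquad\pi=e_*e_*^\top .$$

The gadget forces the $|E|$ discarded dimensions to spread over the blocks. It does so by encoding all choices within a block as nearly parallel vectors.

On $\mathbb R^R$, put $J=\mathbf 1\mathbf 1^\top/R$ and $\Theta=I-J+J/R$. Let $\phi_{g,a}=\Theta e_a$, placed in block $g$. These vectors have norm at most one. Let $\Psi$ act as $I-J$ on every block and as zero on $e_*$.

For a vertex $v$ and a label $b$, put

$$
\sigma_{v,b}=R^{-2}\sum_{(g,a)}\phi_{g,a}\phi_{g,a}^\top,\qquad
\rho_{v,b}=\sigma_{v,b}+(1-\operatorname{tr}\sigma_{v,b})\,\pi .
$$

The sum is over those $(g,a)$ for which $g\ni v$ and the $a$-th pair of $g$ assigns $b$ to $v$. It has at most $R^2$ terms, so $\rho_{v,b}$ is positive semidefinite with trace one.

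Apply Lemma 6 to

$$
\Gamma=\sum_{v,b}\rho_{v,b}^{\otimes k}+\frac2k\sum_{j=1}^k\pi^{\otimes(j-1)}\otimes\Psi\otimes\pi^{\otimes(k-j)} .
$$

With the remaining ranks vacuous, this is an instance of either format.

Write $Q_j=I-P_j$ and $\bar Q=\frac1k\sum_jQ_j$. The error is at least

$$
\sum_{v,b}\Big[1-\prod_j\big(1-\operatorname{tr}(Q_j\rho_{v,b})\big)\Big]+2\operatorname{tr}(\bar Q\Psi),
\tag{9}
$$

with equality if $Q_je_*=0$ for every $j$.

**Yes case.** Let $a(g)$ index the pair that a satisfying labeling uses on $g$. In block $g$, put

$$u_g=\Theta^{-1}e_{a(g)}=(I-J)e_{a(g)}+\mathbf 1 .$$

Let every $Q_j$ project onto the span of these $|E|$ vectors.

We have $\langle\phi_{g,a},u_g\rangle=0$ for $a\ne a(g)$. So only one label per vertex contributes to the first sum in (9). Also $\|u_g\|^2\ge R$ and $u_g^\top\Psi u_g\le1$, which gives $\operatorname{tr}(\bar Q\Psi)\le|E|/R=|V|/2$. Thus $\mathrm{opt}\le2|V|$.

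**No case.** Write $\mathrm{opt}=G|V|$ and take optimal projectors. We claim that $G\ge R^{\beta/2}/32$. We may assume $G\le R/8$, since otherwise the claim holds. Then (9) gives $\operatorname{tr}(\bar Q\Psi)\le|E|/8$.

Let $\bar Q_g$ be the $g$-th diagonal block of $\bar Q$, and put $t_g=\operatorname{tr}(\bar Q_gJ)\in[0,1]$. Since $\operatorname{tr}\bar Q=|E|$,

$$\sum_gt_g\ge|E|-1-|E|/8\ge3|E|/4 .$$

So at least half the edges have $t_g\ge1/2$. For each such edge, $\Theta^2\succeq J/R^2$ gives

$$\sum_a\phi_{g,a}^\top\bar Q\phi_{g,a}=\operatorname{tr}(\bar Q_g\Theta^2)\ge\frac1{2R^2}.$$

Some $a$ contributes at least $1/(2R^3)$. Since $k\ge2R^5$, both labels of that allowed pair belong to the lists

$$L_v=\{b:\operatorname{tr}(\bar Q\rho_{v,b})\ge1/k\}.$$

We finish with the standard list-decoding argument. Each list element contributes at least $1-e^{-1}>1/2$ to (9), so $\sum_v|L_v|\le2G|V|$. At most $|V|/8$ vertices have $|L_v|>16G$, and they meet at most $|E|/4$ edges.

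Hence at least a quarter of the edges have an allowed pair within two lists of size at most $16G$. Choosing labels uniformly from the lists satisfies, in expectation, at least a $1/(1024G^2)$ fraction of the edges. This fraction is at most $R^{-\beta}$, which proves the claim.

The gap is at least $R^{\beta/2}/64$. Since $R\ge(k/2)^{1/5}/15$, it exceeds $d^{\beta/11}$ for large $d$. ∎

### 4.3 Part (c)

Dinur and Steurer [5] proved that, for every $\varepsilon>0$, it is NP-hard to approximate the minimum size $C$ of a set cover of $[m]$ within $(1-\varepsilon)\ln m$. Let the instance have $N$ sets $z$, including the empty set.

Put $d=m+1$ and $K=(mN)^2$. For $0\le t\le d$, let $K_{t,z}=K$ if $t\in z$, and $K_{t,z}=1$ otherwise. Mode $t$ has basis vectors $e_{z,i,j}$ with $i\in[K_{t-1,z}]$ and $j\in[K_{t,z}]$. Define

$$
L_{0,z,1}=1,\qquad
L_{t,z,j}=K_{t-1,z}^{-1/2}\sum_iL_{t-1,z,i}\otimes e_{z,i,j},\qquad
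A=\sum_zL_{d,z,1}.
$$

This is a tensor train with rational cores of polynomial size. For each $t\ge1$, the vectors $L_{t,z,j}$ are orthonormal. Prescribe the ranks $r_t=\sum_zK_{t,z}-K$ for $1\le t\le m$.

Deleting the summands of $A$ indexed by a cover gives a feasible tensor. So $\mathrm{opt}\le C$.

Conversely, let $B$ be feasible. Let $P_t$ project onto the column space of its $t$-th unfolding, and put $P_0=1$. These spaces are nested: $P_t=P_t(P_{t-1}\otimes I)$. Let $\kappa_{t,z}$ be the average of $\|P_tL_{t,z,j}\|^2$ over $j$.

For fixed $t$, the vectors $w_{z,j}=(P_{t-1}\otimes I)L_{t,z,j}$ are pairwise orthogonal, with squared norms $\kappa_{t-1,z}$. Put $y_{z,j}=\|P_tw_{z,j}\|^2/\|w_{z,j}\|^2$, or $0$ if $w_{z,j}=0$. Orthogonality gives $\sum_{z,j}y_{z,j}\le r_t$.

Let $x_{t,z}\in[0,1]$ be the average of $1-y_{z,j}$ over $j$. Then

$$
\kappa_{t,z}=\kappa_{t-1,z}(1-x_{t,z}),\qquad\sum_zK_{t,z}\,x_{t,z}\ge K .
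$$

The second relation implies $\sum_{z\ni t}x_{t,z}\ge1-N/K$. The first, together with $B=(P_m\otimes I)B$, gives

$$
\|A-B\|^2\ge\|A\|^2-\|(P_m\otimes I)A\|^2=\sum_z\Big[1-\prod_{t=1}^m(1-x_{t,z})\Big].
\tag{10}
$$

Let each element $t$ independently pick at most one set containing it. We can arrange that it picks $z$ with probability at most $x_{t,z}$, and picks nothing with probability at most $N/K$. The expected number of distinct sets picked is at most the right side of (10).

Add one covering set for each element that picked nothing. This gives $C\le\mathrm{opt}+mN/K$, and hence

$$(1-1/m)\,C\le\mathrm{opt}\le C .$$

Part (c) follows. ∎

## 5. Scope

Theorem 1 answers the question of [6] under SSEH. Under the same hypothesis, it excludes every constant improvement in Problem 6.1 of [1], for every tree. It does not exclude improvements that vanish as the input grows, or better algorithms for bounded ranks. I have not obtained the exact threshold $m$ from $\mathrm P\ne\mathrm{NP}$ alone.

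## References

1. N. Amsel et al. Linear systems and eigenvalue problems: open questions from a Simons workshop. arXiv:2602.05394, 2026.
2. P. Berman, M. Karpinski. On some tighter inapproximability results. ICALP 1999.
3. C. Cedillo Vayson de Pradenne, J. Cotler. Proper agnostic learning of matrix product states and tree tensor networks. arXiv:2609.30148, 2026.
4. L. De Lathauwer, B. De Moor, J. Vandewalle. A multilinear singular value decomposition. *SIAM J. Matrix Anal. Appl.* 21, 2000.
5. I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
6. M. Fahrbach, M. Ghadiri. A tight lower bound for the approximation guarantee of higher-order singular value decomposition. arXiv:2508.06693, 2025.
7. U. Feige. A threshold of ln n for approximating set cover. *J. ACM* 45, 1998.
8. R. Gandhi, G. Kortsarz. On set expansion problems and the small set expansion conjecture. *Discrete Appl. Math.* 194, 2015.
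9. L. Grasedyck. Hierarchical singular value decomposition of tensors. *SIAM J. Matrix Anal. Appl.* 31, 2010.
10. M. Hardt, A. Moitra. Algorithms and hardness for robust subspace recovery. COLT 2013.
11. C. Hillar, L.-H. Lim. Most tensor problems are NP-hard. *J. ACM* 60, 2013.
12. Y. Luo, G. Raskutti, M. Yuan, A. R. Zhang. A sharp blockwise tensor perturbation bound for orthogonal iteration. *JMLR* 22, 2021. arXiv:2008.02437.
13. A. Mahankali, D. Woodruff, Z. Zhang. Near-linear time and fixed-parameter tractable algorithms for tensor decompositions. arXiv:2207.07417.
14. I. Oseledets. Tensor-train decomposition. *SIAM J. Sci. Comput.* 33, 2011.
15. P. Raghavendra, D. Steurer. Graph expansion and the Unique Games Conjecture. STOC 2010.
16. P. Raghavendra, D. Steurer, M. Tulsiani. Reductions between expansion problems. CCC 2012. arXiv:1011.2586.
17. R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27, 1998.
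18. Z. Song, D. Woodruff, P. Zhong. Relative error tensor low rank approximation. SODA 2019. arXiv:1704.08246.
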